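# Prime models and substructures of atomic models for Baldwin–Shi hypergraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gunatilleka proved that the theory of a Baldwin–Shi hypergraph has an atomic model exactly when its weights are coherent. He also proved that, for coherent weights, every model embeds in an atomic model exactly when the weights are rational. We strengthen both theorems, for a larger range of weights. We determine over which parameter sets prime and atomic models exist, and we characterize the substructures of atomic models in all cardinalities. For coherent weights that are not all rational, we show that embeddability in an atomic model is incompact at an uncountable cardinal $\lambda$ if and only if there is an almost free, non-free abelian group of cardinality $\lambda$.

## 1. Introduction

Let $L$ be a finite nonempty relational language. Each $E\in L$ has an arity $r_E\ge2$ and a real weight $\alpha_E$ with
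$$0<\alpha_E\le r_E-1. \tag{W}$$
All relations are symmetric and irreflexive. We regard an instance $e$ of $E$ as an $r_E$-element set, called an *edge*, of weight $\alpha_e=\alpha_E$. Instances of different symbols are different edges. Substructures and embeddings are induced.

For a subset $Y$ and a finite subset $F$ of a structure $X$, put
$$\delta(F/Y)=|F\setminus Y|-\sum\{\alpha_e: e\subseteq Y\cup F,\ e\not\subseteq Y\},\qquad \delta(F)=\delta(F/\emptyset).$$
The set $Y$ is *closed* in $X$, written $Y\le X$, if $\delta(F/Y)\ge0$ for all finite $F\subseteq X$. Let $\mathbf K$ be the class of all structures $X$, finite or infinite, with $\emptyset\le X$.

The $\forall\exists$-theory $T=S_{\bar\alpha}$ says of $M$ that $M\in\mathbf K$, and that for all finite $A\le B$ in $\mathbf K$, every embedding of $A$ into $M$ extends to $B$. The Baldwin–Shi generic structure [BS] is a model of $T$.

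The weights are *rational* if every $\alpha_E$ is rational. They are *coherent* if $\sum_E m_E\alpha_E\in\mathbb Z$ for some positive integers $m_E$. For example, $(\beta,1-\beta)$ is coherent but not rational when $\beta$ is irrational.

### Previous results

The following results assume that all $\alpha_E\le1$. Laskowski [L] proved completeness of $T$ and a quantifier elimination under a linear independence assumption on the weights. Ikeda, Kikyo and Tsuboi [IKT] proved completeness without that assumption. Gunatilleka [G1] extended the quantifier elimination and proved the following.

1. $T$ has an atomic model if and only if $\bar\alpha$ is coherent.
2. For rational $\bar\alpha$, every member of $\mathbf K$ embeds in an atomic model.
3. For coherent non-rational $\bar\alpha$, every *countable* member of $\mathbf K$ with finite closures embeds in an atomic model, but some member of size $\aleph_1$ with finite closures does not.

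The case where all symbols are binary of weight $1$ is treated only in a remark in [G1]. For rational weights $T$ is $\omega$-stable [BS], so it has prime models over all sets; its countable models are classified in [G2]. To my knowledge, these are the strongest previous results on the questions considered here.

### New results

We assume only (W). Result 1 is the case $A=\emptyset$ of the following dichotomy.

**Theorem A.** *Let $A$ be any subset of a model of $T$.*

1. *If $\bar\alpha$ is coherent, there is a constructible, hence prime and atomic, model over $A$. The prime model over $A$ is unique up to isomorphism over $A$.*
2. *If $\bar\alpha$ is not coherent, and $M$ is atomic over $A$ or prime over $A$, then $M=\operatorname{acl}(A)$.*

Call $X$ *filtered over $Y$* if there is a continuous increasing well-ordered chain of closed subsets of $X$, from $Y$ to $X$, whose successive differences are finite. *Filtered* means filtered over $\emptyset$.

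**Theorem B.** *Let $\bar\alpha$ be coherent. A structure $X$ embeds in an atomic model of $T$ if and only if it is filtered. The atomic model can then be chosen of size $|X|+\aleph_0$.*

Call $X$ *critical* if it embeds in no atomic model of $T$, but every substructure of smaller cardinality embeds in one. Result 3 gives a critical structure of size $\aleph_1$. We determine all the uncountable sizes.

A *transversal* is an injective choice function. The principle $\mathrm{NPT}(\lambda)$ says that some family $(A_i:i<\lambda)$ of countable sets has no transversal, although every subfamily of size less than $\lambda$ has one.

**Theorem C.** *Let $\bar\alpha$ be coherent but not rational, and let $\lambda$ be uncountable. The following are equivalent.*

1. *There is a critical structure of size $\lambda$.*
2. *There is a critical model of $T$ of size $\lambda$.*
3. $\mathrm{NPT}(\lambda)$.

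Shelah [S3] proved that $\mathrm{NPT}(\lambda)$ holds if and only if there is a non-free abelian group of size $\lambda$ all of whose smaller subgroups are free. Known results on $\mathrm{NPT}$ therefore give the following, for all coherent non-rational weights.

- In ZFC there are critical models of size $\aleph_n$ for $1\le n<\omega$, of size $\aleph_{\omega+1}$, and of unboundedly many sizes below the first fixed point of the aleph function [EM, MS].
- There is no critical structure of singular size [S1].
- In the constructible universe, the uncountable critical sizes are exactly the regular cardinals that are not weakly compact [EM].
- Relative to infinitely many supercompact cardinals, it is consistent that there is no critical structure of size $\aleph_{\omega^2+1}$ [MS]. Under that consistency assumption, the existence of one is independent of ZFC.

Along the way we extend quantifier elimination to the range (W).

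**Theorem D.** *$T$ is complete and stable. Isomorphisms between closed subsets of models of $T$ are elementary. The closed sets are the algebraically closed sets. Every formula is equivalent to a Boolean combination of chain-minimal extension formulas.*

Remark 5.4 shows that Theorem A fails if the upper bound in (W) is dropped.

## 2. Closed sets and filtrations

Counting edges gives the following standard facts. If $F\cap Y=\emptyset$, then $\delta(F/Y)$ is the decreasing limit of $\delta(F/A)$ over the finite $A\subseteq Y$. Moreover,
$$\delta(F\cup G/Y)=\delta(F/Y)+\delta(G/Y\cup F),\tag{1}$$
$$\delta(F/Y)\ge\delta(F\cap Z/Y)+\delta(F/Z)\quad\text{if }Y\subseteq Z,\tag{2}$$
$$\delta(F\cup G/Y)+\delta(F\cap G/Y)\le\delta(F/Y)+\delta(G/Y).\tag{3}$$

It follows that $\le$ is transitive, and that $Y\le X$ implies $Y\cap X'\le X'$ for $X'\subseteq X$. Intersections and directed unions of closed sets are closed, so each $A\subseteq X$ has a least closed superset $\operatorname{cl}_X(A)$. In a continuous chain with $X_\xi\le X_{\xi+1}$ for all $\xi$, every term is closed in the union.

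If $X$ is filtered over $Y$, then each $X'\subseteq X$ is filtered over $X'\cap Y$. If $Y\le X$ and $F$ is finite, only finitely many edges of $Y\cup F$ are not contained in $Y$.

For $Y\le X$ and finite $F\subseteq X$, put
$$d_X(F/Y)=\inf\{\delta(G/Y):F\subseteq G\subseteq X,\ G\text{ finite}\},\qquad d_X(F)=d_X(F/\emptyset).$$

**Lemma 2.1.** *Let $X\in\mathbf K$.*

*(a) $Z\le X$ if and only if $d_X(B)=d_Z(B)$ for all finite $B\subseteq Z$.*

*(b) Let $Y\le X$ and let $F\subseteq X$ be finite. There is an increasing sequence of finite sets $F_k\supseteq F$ with $\delta(F_k/Y)\to d_X(F/Y)$. For every such sequence, $Y\cup\bigcup_kF_k\le X$.*

*Proof.* (a) Necessity follows from (2). If $Z$ is not closed, there are finite $U\subseteq X\setminus Z$ and $B\subseteq Z$ with $\delta(U/B)=-\varepsilon<0$. Choose a finite $B'$ with $B\subseteq B'\subseteq Z$ and $\delta(B')<d_Z(B)+\varepsilon$. Then $\delta(B'\cup U)<d_Z(B)$.

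(b) Choose a finite $G_k\supseteq F$, minimal under inclusion, with $\delta(G_k/Y)<d_X(F/Y)+1/k$. By minimality and (3), $\delta(G\cup G_k/Y)\le\delta(G/Y)$ for every finite $G\supseteq F$. So $F_k=G_1\cup\dots\cup G_k$ works.

Given any such sequence, let $Z=Y\cup\bigcup_k F_k$. For finite $U$ disjoint from $Z$,
$$\delta(U/Z)=\lim_k\big(\delta(U\cup F_k/Y)-\delta(F_k/Y)\big)\ge0.\qquad\square$$

For a set-valued function $H$, write $H[W]=\bigcup_{v\in W}H(v)$. The next lemma is an analogue of Hill's lemma on filtered modules.

**Lemma 2.2.** *$X$ is filtered over $Y$ if and only if there are finite sets $H(v)$, with $v\in H(v)\subseteq X$ for each $v\in X$, such that $Y\cup H[W]\le X$ for every $W\subseteq X$.*

*Proof.* Given $H$, let $W$ run through the initial segments of a well-ordering of $X$.

Conversely, let $(X_\xi)$ be a filtration with nonempty differences $D_\xi=X_{\xi+1}\setminus X_\xi$. An edge has *level $\xi$* if it lies in $X_{\xi+1}$ but not in $X_\xi$. Each level has finitely many edges. Recursively, let $H_\xi$ be the union of $D_\xi$ and those $H_\zeta$, $\zeta<\xi$, for which $D_\zeta$ meets an edge of level $\xi$. Each $H_\xi$ is finite. Put $H(v)=H_\xi$ for $v\in D_\xi$, and $H(v)=\{v\}$ for $v\in Y$.

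The set $Z=Y\cup H[W]$ is the union of $Y$ and some of the $D_\xi$. If it contains $D_\xi$, it contains all edges of level $\xi$. Let $U$ be finite and disjoint from $Z$. If an edge of level $\xi$ lies in $Z\cup U$ but not in $Z$, then $D_\xi\cap Z=\emptyset$, so the edge lies in $X_\xi\cup(U\cap D_\xi)$. Hence
$$\delta(U/Z)\ge\sum_\xi\delta(U\cap D_\xi/X_\xi)\ge0.\qquad\square$$

For $Y\le X$, a finite set $F$ is *null over $Y$* if $\delta(F/Y)=0$. *Null* means null over $\emptyset$. By (3), finite unions of sets null over $Y$ are null over $Y$. By (1), $Y\cup F\le X$ when $F$ is null over $Y$. Consequently, **if $X$ is a union of sets null over $Y$, then $X$ is filtered over $Y$.**

**Lemma 2.3.** *Every $X\in\mathbf K$ has an extension $M\models T$ of size $|X|+\aleph_0$ that is filtered over $X$.*

*Proof.* Suppose $A\subseteq X$ and $A\le B$, with $B$ finite. Then $X$ is closed in the free amalgam of $X$ and $B$ over $A$, that is, their disjoint union over $A$ with no further edges. Iterate this operation, with bookkeeping, to satisfy all extension axioms. $\square$

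## 3. Gadgets

A gadget imitates an edge of prescribed weight on a prescribed set.

Let $S$ be finite and nonempty. A *gadget over $S$ of strength $\gamma>0$* consists of a finite set $P$ disjoint from $S$ and a set of edges on $S\cup P$, each meeting $P$. We require that
$$\rho(W)=|W\cap P|-\sum\{\alpha_e:e\subseteq W\text{ is an edge of the gadget}\}$$
satisfies
$$\rho(S\cup P)=-\gamma,\qquad \rho(W)\ge-\gamma\ \text{ for all }W,\qquad \rho(W)\ge0\ \text{ if }S\not\subseteq W.$$
The gadget is *$n$-large* if also $\rho(W)\ge0$ whenever $|W\cap P|\le n$. Two operations are immediate from the definition.

- **Sums.** Gadgets over $S$ with disjoint sets $P$ combine into one gadget, and their strengths add. This preserves $n$-largeness.
- **Padding.** A gadget over $S\sqcup Q$ of strength $|Q|+\gamma$ becomes a gadget over $S$ of strength $\gamma$ when $Q$ is moved into $P$. It is $n$-large if $|Q|>n$.

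Let $\Gamma$ be the additive group generated by $1$ and the weights.

**Proposition 3.1.** *Let $n<\omega$.*

*(a) If $\bar\alpha$ is not rational, then over each finite nonempty $S$ the strengths of $n$-large gadgets are dense in $(0,\infty)$.*

*(b) If $\bar\alpha$ is coherent, then every positive $\gamma\in\Gamma$ is the strength of an $n$-large gadget over a single point.*

The basic construction is a variant of the path constructions in [L] and [G1]. Put
$$a=\min(\{1\}\cup\{\alpha_E:E\in L\}),\qquad N=(2+1/a)\max_E r_E,\qquad \langle x\rangle=x-\lceil x\rceil+1\in(0,1].$$
For a word $w=E_1\cdots E_m$ over $L$, put
$$s(w)=\sum_j\alpha_{E_j},\qquad \chi(w)=\sum_j(r_{E_j}-1-\alpha_{E_j}).$$

**Lemma 3.2.** *Let $s(w)>1$ and $\gamma=\langle s(w)\rangle$. Suppose that $\gamma\le a$, and that $\gamma\le\langle s(u)\rangle$ for every nonempty prefix $u$ of $w$. If $N\le|S|\le\chi(w)$, there is a gadget over $S$ of strength $\gamma$.*

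*Proof.* Write $s_j=s(E_1\cdots E_j)$, with $s_0=0$. Then $s_m=k+\gamma$ for an integer $k\ge1$. Let
$$P=\{1,\dots,k\},\qquad I_j=P\cap\big[\lceil s_{j-1}\rceil,\lceil s_j\rceil\big]\quad(1\le j\le m).$$
Each $I_j$ is nonempty, because $\lceil s_j\rceil\ge 1$ and $s_{j-1}\le s_m-a\le k$. By (W), $|I_j|\le r_{E_j}$. Also
$$\sum_j|I_j|\le\lceil s_m\rceil+m-1\le s_m+m.$$

Complete each $I_j$ to an $E_j$-edge $e_j$ by filling its $r_{E_j}-|I_j|$ vacancies from $S$. Do this in order of $j$, running cyclically through $S$. There are at least $\chi(w)\ge|S|$ vacancies, so every point of $S$ is used.

These edges are distinct. Indeed, if $i<j$ and $I_i=I_j$, then this set is a singleton and $\lceil s_i\rceil=\lceil s_{j-1}\rceil$. Hence $j-i+1<2+1/a$, and $e_i,\dots,e_j$ have fewer than $N$ vacancies in total. So $e_i$ and $e_j$ receive disjoint nonempty subsets of $S$.

Let $[p,q]$ be a proper subinterval of $P$ containing some $I_j$. Let $u+1$ and $v$ be the least and greatest such $j$. The edges with $I_j\subseteq[p,q]$ have total weight at most $s_v-s_u$. We have the following bounds.

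- Always $s_v\le q+\gamma$. If $q<k$, then $s_v\le q$.
- Always $s_u\ge p-1$. If $p>1$, then $u\ge1$ and $\lceil s_u\rceil\ge p$, so $s_u\ge p-1+\langle s_u\rangle\ge p-1+\gamma$.

Since $p>1$ or $q<k$, we get $s_v-s_u\le q-p+1$.

Splitting $W\cap P$ into maximal intervals now gives $\rho(W)\ge0$ whenever $P\not\subseteq W$. Clearly $\rho(S\cup P)=-\gamma$. If $P\subseteq W$ but $S\not\subseteq W$, then $W$ omits an edge, so $\rho(W)\ge a-\gamma\ge0$. $\square$

*Proof of Proposition 3.1.* (a) Let $\alpha_E$ be irrational. Then $\alpha_E<r_E-1$, so $\chi(E^m)\to\infty$. The numbers $\langle m\alpha_E\rangle$ are positive and have infimum $0$. So for infinitely many $m$ the number $\langle m\alpha_E\rangle$ is smaller than all its predecessors, and these values tend to $0$. By Lemma 3.2, every finite set of size at least $N$ carries gadgets of arbitrarily small strength. Sums give a dense set of strengths, and padding gives (a).

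(b) Suppose first that $\alpha_E=r_E-1$ for all $E$, so that $\Gamma=\mathbb Z$. Take a long cycle of $E$-edges through the given point, in which consecutive edges share one vertex and other pairs of edges are disjoint. The edges inside a proper vertex subset form disjoint paths, and a path of $t$ edges has $t\alpha_E+1$ vertices. So this is an $n$-large gadget of strength $1$. Now take sums.

Otherwise, coherence gives a word $w$ containing every symbol, with $s(w)\in\mathbb Z$. By (W), $\chi(w)>0$. Every element of $\Gamma$ is congruent modulo $\mathbb Z$ to $s(u)$ for a nonempty word $u$, since adding a multiple of $s(w)$ makes all coefficients positive. Let $\eta\in\Gamma$ be the minimum of $a$ and the numbers $\langle s(w')\rangle$, for $w'$ a nonempty prefix of $w$.

Fix a finite $S$ with $|S|\ge N$. We show by induction on the length of a nonempty word $u$ that if $\gamma=\langle s(u)\rangle\le\eta$, then $\gamma$ is the strength of a gadget over $S$. Write $u=u'u''$, where the nonempty prefix $u'$ minimizes $\gamma'=\langle s(u')\rangle$. For large $t$, Lemma 3.2 applies to $w^tu'$ and gives strength $\gamma'$. If $\gamma'=\gamma$, we are done. Otherwise $u''$ is nonempty and $\langle s(u'')\rangle=\gamma-\gamma'$, so we apply the induction hypothesis and take a sum.

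Every positive element of $\Gamma$ is a finite sum of elements of $\Gamma\cap(0,\eta]$. Sums and padding finish the proof. $\square$

**Lemma 3.3.** *Let $Y\le X\in\mathbf K$, let $F\subseteq X\setminus Y$ be finite, and let $n<\omega$ and $\varepsilon>0$. There are an extension $X'$ of $X$ by finitely many points, and a finite $G$ with $F\subseteq G\subseteq X'\setminus Y$, such that*

- *$Y\le X'$ and $\delta(G/Y)<\varepsilon$;*
- *$\delta(U/X)\ge0$ for all $U\subseteq X'$ with $|U|\le n$.*

*If $\bar\alpha$ is coherent and $X\setminus Y$ is finite, we can have $\delta(G/Y)=0$.*

*Proof.* Let $v\in F$ and $d=d_X(v/Y)$. If $d=0$, do nothing. Otherwise attach an $n$-large gadget over $\{v\}$, on new points, of strength $\gamma\le d$. For finite $U$ in the resulting structure,
$$\delta(U/Y)=\delta(U\cap X/Y)+\rho(U).$$
If $v\notin U$, both terms are nonnegative. If $v\in U$, their sum is at least $d-\gamma$. So $Y$ stays closed, and the new value of $d(v/Y)$ is $d-\gamma$.

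If $\bar\alpha$ is not rational, Proposition 3.1(a) lets us make $d-\gamma<\varepsilon/|F|$. If $\bar\alpha$ is rational, or if it is coherent and $X\setminus Y$ is finite, the infimum $d$ is attained and lies in $\Gamma$. Proposition 3.1(b) then lets us take $\gamma=d$.

Treat the points of $F$ in turn, always working in the current structure. At the end each $v\in F$ lies in a finite set $G_v$, disjoint from $Y$, with $\delta(G_v/Y)<\varepsilon/|F|$, or with $\delta(G_v/Y)=0$ in the exact case. By (3), $G=\bigcup_v G_v$ works. The condition on small sets $U$ holds because all the gadgets are $n$-large and attached to points of $X$. $\square$

## 4. Proof of Theorem D

**Lemma 4.1.** *Let $M\models T$ be $\kappa$-saturated, with $\kappa$ uncountable. Suppose $Y\le M$, $Y\le Z$ and $|Z|<\kappa$. Then $Z$ embeds over $Y$ onto a closed subset of $M$.*

*Proof.* First, any structure $D\ge Y$ of size less than $\kappa$ embeds in $M$ over $Y$. This follows from saturation and the axioms, since $B\cap Y\le B$ for all finite $B\subseteq D$.

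By Lemma 2.1(a), we need an embedding $g$ of $Z$ over $Y$ such that, for all finite $B\subseteq Z$, all $n$ and all $\varepsilon>0$,
$$\delta(g(B)\cup U)\ge d_Z(B)-\varepsilon\quad\text{for every }U\subseteq M\text{ with }|U|\le n.$$
Each of these conditions is first-order in $g(B)$. By saturation it suffices to fix $n$, $\varepsilon$ and a finite $F\subseteq Z\setminus Y$, and to embed $X=Y\cup F$ so that the condition holds for all finite $B\subseteq X$.

Take $G$ from Lemma 3.3. Embed $D=Y\cup G$ in $M$ over $Y$, and identify it with its image. Let $U\subseteq M$ with $|U|\le n$. Since $Y\le M$,
$$\delta(U/D)=\delta(U\cup G/Y)-\delta(G/Y)>-\varepsilon.$$
By (2), $\delta(U/X)\ge\delta(U\cap D/X)+\delta(U/D)>-\varepsilon$. By (2) again,
$$\delta(B\cup U)\ge\delta((B\cup U)\cap X)+\delta(U/X)\ge d_Z(B)-\varepsilon.\qquad\square$$

*Proof of Theorem D.* The condition $d(\bar x)<t$ is a possibly infinite disjunction of existential formulas. So by Lemma 2.1(a), every model is closed in its elementary extensions. By Lemma 2.1(b), adding one point to a closed set and taking the closure adds only countably many points.

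Lemma 4.1 therefore shows that the isomorphisms between closed subsets of size less than $\kappa$ in two $\kappa$-saturated models form a back-and-forth system. So isomorphisms between closed subsets of models are elementary. Since $\emptyset$ is closed, $T$ is complete. It is consistent by Lemma 2.3.

From now on we work in a monster model $\mathfrak C$, and $\operatorname{cl}$ and $d$ are computed there. We have shown:

> $(\dagger)$ If $Y\le\mathfrak C$ and $Y\le M\models T$, with $M$ small, then $M$ embeds over $Y$ as a closed elementary submodel of $\mathfrak C$.

A $1$-type over a closed set $Y$ is determined by the isomorphism type over $Y$ of a closed extension with countably many new points and edges and one distinguished point. So there are at most $(|Y|+\aleph_0)^{\aleph_0}$ such types, and $T$ is stable.

The set $\operatorname{acl}(A)$ is an intersection of elementary submodels, so it is closed. Conversely, let $Y$ be closed and $b\notin Y$. In the free amalgam over $Y$ of infinitely many copies of $\operatorname{cl}(Yb)$, every copy is closed. Lemma 4.1 then gives infinitely many realizations of $\operatorname{tp}(b/Y)$. Thus $\operatorname{cl}=\operatorname{acl}$.

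Suppose $\bar a$ and $\bar b$ satisfy the same existential formulas. Then $d(\bar a)=d(\bar b)$. Take $Z=\bigcup_kF_k$ as in Lemma 2.1(b), for $\bar a$ over $\emptyset$. By saturation there is an embedding $g:Z\to\mathfrak C$ with $g(\bar a)=\bar b$. Both $Z$ and $g(Z)$ are closed by Lemma 2.1(b), so $\bar a$ and $\bar b$ have the same type. By compactness, every formula is equivalent to a Boolean combination of existential formulas.

Finally, an existential formula is equivalent to a finite disjunction of statements "$\bar x$ lists a copy of $A$ that extends to a copy of $B$", with $B\in\mathbf K$ finite. The axioms allow us to replace $B$ by $\operatorname{cl}_B(A)$. The resulting formulas are the chain-minimal extension formulas of [L, G1]. $\square$

## 5. Proofs of Theorems A and B

**Lemma 5.1.** *Let $Y=\operatorname{acl}(A)$. Suppose $\operatorname{tp}(\bar b/A)$ is realized in every elementary submodel containing $A$. Then $\bar b$ lies in a finite subset of $\operatorname{acl}(A\bar b)$ that is null over $Y$.*

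*Proof.* By Lemma 2.3 and $(\dagger)$, some elementary submodel $M_1$ is filtered over $Y$. By Lemma 2.2, $\operatorname{cl}(Y\bar c)\setminus Y$ is finite for every tuple $\bar c$ in $M_1$.

Build a second model from $Y$ by alternating two operations $\omega$ times. One is Lemma 2.3. The other applies Lemma 3.3 successively for every finite set $F$ already present outside $Y$ and every $\varepsilon=1/k$. The set $Y$ stays closed, and the union satisfies the $\forall\exists$-theory $T$. By $(\dagger)$ we get an elementary submodel $M_2\supseteq Y$ with $d(\bar c/Y)=0$ for every tuple $\bar c$ in $M_2$.

Both properties of $\bar c$ are invariant under automorphisms fixing $A$ pointwise. Hence $Z=\operatorname{cl}(Y\bar b)$ has only finitely many points outside $Y$, and $d(\bar b/Y)=0$. By (2), $d_Z(\bar b/Y)=0$. This infimum is over finitely many values, so it is attained. $\square$

The diagram of a null set isolates its type, since every copy of it is closed. With Lemma 5.1, this recovers the following criterion of [G1] in our range of weights.

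**Corollary 5.2.** *A model of $T$ is atomic if and only if it is a union of null sets.*

**Lemma 5.3.** *Let $\bar\alpha$ be coherent, and let $X\in\mathbf K$ be filtered over $Y$. Then $X$ has an extension $M\models T$ of size $|X|+\aleph_0$ such that $Y\le M$ and $M$ is a union of sets null over $Y$.*

*Proof.* We first find an extension $X'\supseteq X$ such that $Y\le X'$ and $X'$ is a union of sets null over $Y$. Let $(X_\xi)$ be a filtration of $X$ over $Y$. Apply Lemma 3.3 to each pair $X_\xi\le X_{\xi+1}$, using fresh points each time. This gives finite sets $G_\xi\supseteq X_{\xi+1}\setminus X_\xi$, disjoint from $X_\xi$, with
$$X_\xi\le X_\xi\cup G_\xi,\qquad\delta(G_\xi/X_\xi)=0.$$
Let $X'$ be the union of $X$ and these structures, with no further edges. Put $X'_\xi=Y\cup\bigcup_{\zeta<\xi}G_\zeta$.

The edges of $X'_{\xi+1}$ that meet $G_\xi$ are exactly the finitely many edges of $X_\xi\cup G_\xi$ that meet $G_\xi$. So $X'_\xi\le X'_{\xi+1}$, and hence $Y\le X'$.

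We show by induction that $G_\xi$ lies in a subset of $X'_{\xi+1}$ that is null over $Y$. By the induction hypothesis, some $B\subseteq X'_\xi$ that is null over $Y$ contains all vertices outside $G_\xi$ of the finitely many edges just described. Then
$$\delta(B\cup G_\xi/Y)=\delta(B/Y)+\delta(G_\xi/X_\xi)=0.$$

So $X'$ is as required. In particular it is again filtered over $Y$. Alternate this construction with Lemma 2.3 $\omega$ times and take the union. $\square$

*Proof of Theorem B.* An atomic model is a union of null sets, so it and all its substructures are filtered. The converse follows from Lemma 5.3 with $Y=\emptyset$ and Corollary 5.2. $\square$

*Proof of Theorem A(1).* Let $Y$ be closed, and let $\varphi(\bar x)$ be a consistent formula over $Y$. We find an isolated type over $Y$ containing $\varphi$.

By Lemma 5.3 with $X=Y$, and $(\dagger)$, some realization $\bar b$ of $\varphi$ lies in $Y\cup F$, where $F$ is disjoint from $Y$ and null over $Y$. Choose $\bar b$ and $F$ with $|F|$ least.

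Choose a finite $C\subseteq Y$ containing the parameters of $\varphi$, the coordinates of $\bar b$ in $Y$, and the vertices in $Y$ of all edges of $Y\cup F$ that meet $F$. Then $C\le C\cup F$ and $\delta(F/C)=0$. Let $\psi(\bar y)$ say that $\bar y$ enumerates a copy of $F$ over $C$, and that the tuple corresponding to $\bar b$ satisfies $\varphi$.

Let $F'$ realize $\psi$. By (2),
$$0=\delta(F'/C)\ge\delta(F'\cap Y/C)+\delta(F'/Y).$$
Both terms on the right are nonnegative, so $F'\setminus Y$ is null over $Y$. Minimality of $|F|$ gives $F'\cap Y=\emptyset$. Since $\delta(F'/Y)=\delta(F'/C)$, every edge of $Y\cup F'$ meeting $F'$ lies in $C\cup F'$.

Thus the closed sets $Y\cup F$ and $Y\cup F'$ are isomorphic over $Y$, by the map matching the enumerations. By Theorem D, $\psi$ isolates $\operatorname{tp}(F/Y)$. Hence $\operatorname{tp}(\bar b/Y)$ is isolated.

Now start from $A$, and alternately adjoin the algebraic closure and a realization of such an isolated type. With bookkeeping over all consistent formulas, this gives a constructible model over $A$. Constructible models are prime and atomic. Uniqueness follows from Shelah's theorem [S2] that in a countable stable theory with prime models over all sets, these models are unique. $\square$

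*Proof of Theorem A(2).* Let $M$ be atomic or prime over $A$, and let $Y=\operatorname{acl}(A)$. Every tuple of $M$ satisfies the hypothesis of Lemma 5.1. Suppose $b\in M\setminus Y$.

By (W), a vertex is closed in a structure consisting of one edge through it. So for each $E\in L$, the axioms give an $E$-edge of $M$ through $b$. By Lemma 5.1, all these edges lie in a set $G$ that is null over $Y$. The equation $\delta(G/Y)=0$ reads
$$|G\setminus Y|=\sum_E m_E\alpha_E$$
with every $m_E\ge1$. So $\bar\alpha$ is coherent. $\square$

**Remark 5.4.** The upper bound in (W) cannot simply be dropped. Take binary symbols $E,E'$ with the coherent weights $1-\beta$ and $1+\beta$, where $\beta\in(0,1)$ is irrational. Proposition 3.1(a) still holds, using $E$ alone. That is all that the proofs of Theorem D and Corollary 5.2 need.

Each connected component of a null set is null. As $\beta$ is irrational, it has equally many $E$-edges and $E'$-edges, and hence as many edges as vertices. So it contains just one cycle. But every model contains the $E$-graph formed by three sufficiently long paths with common endpoints. Hence there is no atomic model.

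## 6. A combinatorial lemma

This section adapts two methods of Shelah. Lemma 6.1 follows the game proof of singular compactness ([S1]; see [E]). Lemma 6.2 is a short substitute for the analysis by $\lambda$-systems in [S3].

Fix a set $V$ and a function $h$ assigning a countable subset of $V$ to each point. Fix also an arbitrary collection of countable subsets of $V$, called *good*. The other countable subsets are *bad*. Write
$$U\sqsubseteq D\iff U\subseteq D\text{ and }h[U]\cap D\subseteq U,\qquad\qquad \partial B=h[B]\setminus B.$$
Unions of sets $\sqsubseteq D$ are again $\sqsubseteq D$. Each $U\subseteq D$ lies in some $U'\sqsubseteq D$ with $|U'|\le|U|+\aleph_0$.

A *resolution* of $D\subseteq V$ is a well-ordered partition of $D$ into nonempty good sets, its *blocks*, such that the union of every initial segment is $\sqsubseteq D$. The empty set has the empty resolution. The definition gives two facts.

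- **(R1)** Any union of blocks of a resolution is resolvable.
- **(R2)** Suppose $D$ is the union of a continuous increasing chain of sets $U_i\sqsubseteq D$, with $U_0=\emptyset$. Then resolutions of the sets $U_{i+1}\setminus U_i$ concatenate to a resolution of $D$.

**Lemma 6.1.** *If $|D|=\lambda$ is singular and every $U\sqsubseteq D$ of smaller size is resolvable, then $D$ is resolvable.*

*Proof.* For infinite $\kappa<\lambda$, consider the following game. In round $n<\omega$, player I plays a subset of $D$ of size at most $\kappa$. Player II must answer with a set $Y_n\sqsubseteq D$ of size at most $\kappa$, containing I's move and $Y_{n-1}$, such that $Y_n\setminus Y_{n-1}$ is resolvable. Here $Y_{-1}=\emptyset$. Player II wins if she can always move.

Given a strategy for I, build a continuous increasing chain $(Z_\nu)_{\nu<\kappa^+}$ of sets $\sqsubseteq D$ of size at most $\kappa$. Make $Z_{\nu+1}$ contain the strategy's move at every position where II's moves are among the $Z_\mu$, $\mu\le\nu$. The union has size less than $\lambda$, so it has a resolution. For a closed unbounded set of $\nu$, the set $Z_\nu$ is a union of blocks. By (R1), II defeats the strategy by always playing a sufficiently large such $Z_\nu$. The game is closed, so by the Gale–Stewart theorem II has a winning strategy.

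Let $\tau=\operatorname{cf}\lambda$. Choose a continuous increasing sequence of cardinals $(\kappa_i)_{i<\tau}$ below $\lambda$, cofinal in $\lambda$, with $\kappa_0\ge\tau$. Write $D=\bigcup_{i<\tau}C_i$ with $|C_i|\le\kappa_i$. Play the games for all $\kappa_i$ simultaneously, with II following winning strategies.

When II plays $Y^i_n$ in game $i$, fix a resolution of $Y^i_n\setminus Y^i_{n-1}$ and an enumeration of $Y^i_n$ of length at most $\kappa_i$. In game $i$, player I opens with $C_i$. In round $n+1$ he plays the union of

1. the sets $Y^j_n$ for $j\le i$;
2. the blocks fixed so far in game $i+1$ that meet $Y^i_n$;
3. the elements with index less than $\kappa_i$ in the enumerations of all $Y^j_n$, $j<\tau$.

This union has size at most $\kappa_i$. The sets $Y^i=\bigcup_nY^i_n$ are $\sqsubseteq D$ and cover $D$. They increase by clause 1, and the chain is continuous by clause 3. By (R2), the blocks fixed in game $i$ form a resolution of $Y^i$. By clause 2, $Y^i$ is a union of blocks of $Y^{i+1}$. So $Y^{i+1}\setminus Y^i$ is resolvable by (R1), and $D$ is resolvable by (R2). $\square$

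**Lemma 6.2.** *If $D$ is not resolvable, there is a family $\mathcal B$ of pairwise disjoint nonempty bad subsets of $D$ such that $(D\cap\partial B:B\in\mathcal B)$ has no countable-to-one choice function.*

*Proof.* We use induction on $\kappa=|D|$. If $D$ is countable, it is nonempty and bad. Then $\mathcal B=\{D\}$ works, because $D\cap\partial D=\emptyset$.

Suppose $D$ is uncountable. If some $U\sqsubseteq D$ of smaller size is not resolvable, use the family for $U$, noting that $D\cap\partial B=U\cap\partial B$ for $B\subseteq U$.

Otherwise $\kappa$ is regular, by Lemma 6.1. Write $D$ as the union of a continuous increasing chain $(U_i)_{i<\kappa}$ with $U_0=\emptyset$, $U_i\sqsubseteq D$ and $|U_i|<\kappa$. Let $S$ be the set of $i$ for which there is $j(i)>i$ such that $D_i=U_{j(i)}\setminus U_i$ is not resolvable. Then $0\notin S$. If a closed unbounded set missed $S$, then (R2) would give a resolution of $D$. So $S$ is stationary.

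Intersecting $S$ with a closed unbounded set, we may assume that it consists of limit ordinals and that $j(i)<i'$ whenever $i<i'$ are in $S$. The sets $D_i$, $i\in S$, are then pairwise disjoint. Take a family $\mathcal B_i$ for $D_i$ by induction, and let $\mathcal B=\bigcup_{i\in S}\mathcal B_i$.

Suppose $c$ is countable-to-one and $c(B)\in D\cap\partial B$ for all $B\in\mathcal B$. For each $i\in S$, some $B_i\in\mathcal B_i$ has $c(B_i)\notin D_i$. Since $U_{j(i)}\sqsubseteq D$, this forces $c(B_i)\in U_i$. By Fodor's lemma, a single $U_{i_0}$ contains $c(B_i)$ for $\kappa$ many $i$. This is impossible, since $|U_{i_0}|<\kappa$ and $c$ is countable-to-one. $\square$

## 7. Proof of Theorem C

Fix an uncountable $\lambda$ and coherent non-rational weights. By Theorem B, a structure is critical exactly when it is not filtered but all its substructures of smaller cardinality are. We compare each condition of Theorem C with the following statement.

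> $(*)$ Some family of $\lambda$ countable sets has no countable-to-one choice function, although every subfamily of size less than $\lambda$ has one.

**Lemma 7.1.** *$(*)$ is equivalent to $\mathrm{NPT}(\lambda)$.*

*Proof.* A family $(A_i)$ has a countable-to-one choice function exactly when $(A_i\times\omega)$ has a transversal. So $(*)$ implies $\mathrm{NPT}(\lambda)$.

The converse is implicit in [S3]; we derive it from Lemma 6.2. Let $(A_i:i\in I)$ witness $\mathrm{NPT}(\lambda)$. Put $V=I\sqcup\bigcup_iA_i$, with $h(i)=A_i$ for $i\in I$ and $h(v)=\emptyset$ otherwise. Call a countable $B$ good if $(A_i\cap B:i\in I\cap B)$ has a transversal.

A resolution of $V$ would give a transversal of the whole family. So Lemma 6.2 gives a family $\mathcal B$, of size at most $\lambda$, such that $(\partial B:B\in\mathcal B)$ has no countable-to-one choice function.

Let $\mathcal B'\subseteq\mathcal B$ have size less than $\lambda$. Take a transversal $t$ for the indices in $I\cap\bigcup\mathcal B'$. Each $B\in\mathcal B'$ is bad, so some $i_B\in I\cap B$ has $t(i_B)\notin B$. Then $B\mapsto t(i_B)\in\partial B$ is injective. Hence $|\mathcal B|=\lambda$, and $(*)$ holds. $\square$

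**Lemma 7.2.** *If there is a critical structure $X$ of size $\lambda$, then $(*)$ holds.*

*Proof.* Clearly $X\in\mathbf K$. We use a fractional form of the description of such classes by orientations (compare [Ev]). There are numbers $f(e,v)\ge0$, for edges $e$ and vertices $v\in e$, with
$$\sum_{v\in e}f(e,v)=\alpha_e,\qquad\sum_{e\ni v}f(e,v)\le1.$$
For finitely many edges this follows from the max-flow min-cut theorem, since any finite set of edges has total weight at most the size of its union. The general case follows from Tychonoff's theorem.

Let $V=X$, and let $h(v)$ be the union of the countably many edges $e$ with $f(e,v)>0$. If $Y\sqsubseteq X$ and $e\not\subseteq Y$, then $f(e,v)=0$ for all $v\in e\cap Y$. Summing the vertex inequalities over finite subsets of $X\setminus Y$ gives $Y\le X$.

Call a countable $B$ good if $Z$ is filtered over $Y$ whenever $Y\subseteq Z$ are both $\sqsubseteq X$ and $Z\setminus Y=B$. A resolution of $X$ would refine to a filtration. So Lemma 6.2 gives a family $\mathcal B$ of at most $\lambda$ disjoint bad sets such that $(\partial B:B\in\mathcal B)$ has no countable-to-one choice function. It remains to find such a function for each $\mathcal B'\subseteq\mathcal B$ of size less than $\lambda$.

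The substructure $X'=\bigcup_{B\in\mathcal B'}(B\cup\partial B)$ has size less than $\lambda$, so it is filtered. Take $H$ for $X'$ from Lemma 2.2.

*Claim. For each $B\in\mathcal B'$ there is $y\in\partial B$ with $H(y)\cap B\neq\emptyset$.*

Let $Y\subseteq Z$ witness that $B$ is bad. Since $B$ is countable, some finite $F\subseteq B$ lies in no finite $F'\subseteq B$ with $Y\cup F'\le Z$.

Suppose the claim fails. Intersecting the closed subset $H[\partial B\cup F]$ of $X'$ with $\partial B\cup B$ gives
$$\partial B\cup F'\le\partial B\cup B,\qquad\text{where }F'=H[F]\cap B.$$
We have $\partial B\subseteq Y$. Every edge $e$ of $Z$ that meets $B$ has $f(e,v)>0$ for some $v\in B$, so it lies in $\partial B\cup B$. Hence for finite $U\subseteq B\setminus F'$,
$$\delta(U/Y\cup F')=\delta(U/\partial B\cup F')\ge0.$$
So $Y\cup F'\le Z$, contrary to the choice of $F$. This proves the claim.

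Choose such a $y$ for each $B\in\mathcal B'$. This choice function is finite-to-one, because $H(y)$ is finite and the sets $B$ are disjoint. $\square$

For the converse we encode an arbitrary family of countable sets in a structure. Let $(A_i:i\in I)$ be a family of nonempty countable sets. Enumerate $A_i=\{a_{i,k}:k<\omega\}$, allowing repetitions, and write $A_J=\bigcup_{i\in J}A_i$.

Start with the edgeless set $V_0=I\sqcup(A_I\times\omega)$. For $i\in I$ and $m<\omega$, put
$$S_{i,m}=\{i\}\cup\{(a_{i,k},m):k\le m\}.$$
By Proposition 3.1(a), attach a gadget over $S_{i,m}$ of strength at most $2^{-m-1}$, on a fresh set $P_{i,m}$. Call the resulting structure $X_I$. For $J\subseteq I$, the subfamily indexed by $J$ gives the substructure
$$X_J=J\cup(A_J\times\omega)\cup\bigcup_{i\in J,\ m<\omega}P_{i,m}.$$

**Lemma 7.3.** *$X_I\in\mathbf K$. It is filtered if and only if $(A_i:i\in I)$ has a countable-to-one choice function.*

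*Proof.* We use the following test for a set $W\subseteq X_I$ to be closed. Suppose that for each gadget, either $S_{i,m}\cup P_{i,m}\subseteq W$, or $P_{i,m}\cap W=\emptyset$ and the gadget is *charged* to a point of $S_{i,m}\setminus W$. Suppose also that the total strength charged to each point is at most $1$. Then $W\le X_I$.

Indeed, for finite $U$ disjoint from $W$,
$$\delta(U/W)=|U\cap V_0|+\sum_{\text{charged }(i,m)}\rho_{i,m}(W\cup U).$$
A summand can be negative only if $S_{i,m}\subseteq W\cup U$, in which case that gadget is charged to a point of $U\cap V_0$. So $\delta(U/W)\ge0$.

Charging $(i,m)$ to $i$ for all $i\notin J$ shows that $X_J\le X_I$ for every $J\subseteq I$. Taking $J=\emptyset$ gives $X_I\in\mathbf K$.

Suppose $X_I$ is filtered, and take $H$ from Lemma 2.2. For $i\in I$, the closed set $H(i)\cup H[A_i\times\omega]$ contains every $S_{i,m}$. It must meet every $P_{i,m}$, since otherwise $P_{i,m}$ would have negative $\delta$ over it. As $H(i)$ is finite, there is $c(i)\in A_i$ such that $H[\{c(i)\}\times\omega]$ meets $\bigcup_mP_{i,m}$. Each set $H[\{x\}\times\omega]$ is countable, so $c$ is countable-to-one.

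Conversely, let $c$ be a countable-to-one choice function. The map $j\mapsto c^{-1}[A_j]$ has countable values. Closing under it, we write $I$ as the union of a continuous increasing chain, starting from $\emptyset$ and with countable differences, of sets $J$ such that
$$i\notin J\implies c(i)\notin A_J.$$
It suffices to show that $X_{J'}$ is filtered over $X_J$ for consecutive members $J\subseteq J'$ of this chain. The difference $X_{J'}\setminus X_J$ is countable. So it is enough to find, for each finite $U\subseteq X_{J'}\setminus X_J$, a closed set $W$ with $X_J\cup U\subseteq W\subseteq X_{J'}$ and $W\setminus X_J$ finite.

Choose a finite $F\subseteq J'\setminus J$ and $n\ge1$ such that
$$U\subseteq F\cup(A_I\times\{0,\dots,n-1\})\cup\bigcup_{i\in F,\ m<n}P_{i,m}.$$
Increase $n$ so that $|F|\le2^n$ and $c(i)\in\{a_{i,k}:k\le n\}$ for all $i\in F$. Put
$$W=X_J\cup U\cup\bigcup_{i\in F,\ m<n}(S_{i,m}\cup P_{i,m}).$$
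Charge the remaining gadgets as follows.

- If $i\notin J\cup F$, charge $(i,m)$ to $i$. The total charge on $i$ is at most $\sum_m2^{-m-1}=1$.
- If $i\in F$ and $m\ge n$, charge $(i,m)$ to $(c(i),m)\in S_{i,m}$. This point lies outside $W$, because $c(i)\notin A_J$ and $m\ge n$. Its total charge is at most $|F|2^{-m-1}\le1$.

By the test, $W$ is closed. $\square$

*Proof of Theorem C.* The implication (2)⇒(1) is trivial, and (1)⇒(3) follows from Lemmas 7.2 and 7.1.

Assume (3). By Lemma 7.1, some family $(A_i:i\in I)$ witnesses $(*)$; its members are necessarily nonempty. By Lemma 7.3, $X_I$ is a member of $\mathbf K$ of size $\lambda$ that is not filtered. Each substructure of size less than $\lambda$ lies in some $X_J$ with $|J|<\lambda$. So it is filtered, by Lemma 7.3 applied to that subfamily.

By Lemma 2.3, take $M\models T$ of size $\lambda$ that is filtered over $X_I$. Since $M$ contains $X_I$, it is not filtered. If $Z\subseteq M$ has size less than $\lambda$, then $Z\cap X_I$ is filtered and $Z$ is filtered over $Z\cap X_I$. So $Z$ is filtered. By Theorem B, $M$ is critical, which proves (2). $\square$
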